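\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{How soon must the quantum diffusion stop?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The estimate $t_R\sim D$ for the duration of quantum diffusion with rate $D$
rests on a heuristic counting of levels. We prove its upper half for the kicked
top itself, with no random phases and no restriction on the kick strength.
Within a window of torsions too narrow to affect the classical motion, the
diffusion survives $T$ kicks on at most a fraction $O((D/T)^{1/6})$ of the
window. Unless the spreading outruns diffusion, the state typically stays within
$O(D)$ levels and its entropy below $\ln D+O(1)$. For the kicked rotator,
averaged over the initial momentum, $t_R=O(D)$ at every value of Planck's
constant.
\end{abstract}
\maketitle

In Ref.~[1] Casati, Chirikov and Zhirov used the kicked top to argue that the
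logarithmic time scale of quantum chaos [2] is followed by a far longer stage,
in which the quantum motion still imitates classical diffusion. In a large
enough top this stage should end after $t_R\sim D$ kicks, where $D$ is the
diffusion rate, and leave a localized state of entropy about $\ln D$. The
estimate goes back to Ref.~[3]: a packet spread over $\sqrt{Dt}$ levels resolves
their discrete spectrum once $t>\sqrt{Dt}$. It is supported by numerical work
[4], by a mapping onto the Anderson model [5] and by field theory [6] (for the
top see Ref.~[7]). The counting is not a proof, because the levels of distant
regions may coincide, as they do at quantum resonance [8]. Localization has been
proved for weakly kicked rotators [9], and recently at all couplings for the
nearest--neighbor version of the model of Ref.~[5] (see Ref.~[10]). The length
corresponding to $D$ has been established for band matrices with independent
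random entries [11]. None of these theorems bounds $t_R$ for a strongly kicked
deterministic top or rotator.

Here we prove such a bound, of the predicted order $D$ and without logarithmic
losses. The mechanism is that a change of the torsion drags the local spectra of
distant regions past each other, at speeds which are controlled by the spreading
itself. This makes coincidences of levels rare. We do not prove the opposite
inequality, that the diffusion really lasts for a time of order $D$.

One kick of the top is given by [12]
$$
  U\,=\,{\rm e}^{-ikJ_z^2/2j}\,{\rm e}^{-ipJ_y} \eqno (1)
$$
which acts on the $N=2j+1$ eigenstates $|m\rangle$ of $J_z$. For $p\ll1$ and
large $K=pk$ the classical diffusion rate is of order $(pj)^2$. Let
$P_s(a\to b)=|\langle b|U^s|a\rangle|^2$. Since $U$ is symmetric under
$m\to-m$, we measure the displacement by the integer
$\Delta=\big||b|-|a|\big|\le j$. Averaging over the initial level, we put
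$$
  \langle g\rangle_s=\frac1N\sum_{a,b}g(\Delta)P_s(a\to b),\qquad
  \sigma^2(s)=\langle\Delta^2\rangle_s,\qquad
  H(s)=-\frac1N\sum_{a,b}P_s\ln P_s \eqno (2)
$$
and write $\Pr_s$ for the corresponding probability. All these quantities depend
on $k$ and are even in $s$.

Fix any number $D\ge1$ and any closed interval $I$ of torsions $k$ with length
$$
  |I|\,\ge\,8\pi j/D^2 . \eqno (3)
$$
The case of interest is when $D$ is a fixed multiple of the classical rate. Then
(3) requires $K$ to vary only by about $(pj)^{-3}$. Let $\Omega_T$ be the closed
set of those $k\in I$ for which the spreading does not outrun diffusion:
$$
  \sigma^2(s)\le Ds\quad\mbox{for}\quad 1\le s\le\min(T,t_*),\qquad
  t_*=\lceil(j^4/D)^{1/3}\rceil . \eqno (4)
$$
Our result is the following. {\it There are absolute constants $C$ and $C'$ such
that, for all $j$, $p$, $D$, $I$ as above and all $T\ge1$, $d>0$,}
$$
  \frac1{|I|}\int_{\Omega_T}{\Pr}_T(\Delta\ge d)\,dk\,\le\,
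  C\left(\frac Dd\right)^{1/3}, \eqno (5)
$$
$$
  \frac1{|I|}\int_{\Omega_T}{\rm e}^{H(T)/4}\,dk\,\le\,C'D^{1/4}. \eqno (6)
$$
The proof gives $C=3\cdot10^4$ and $C'=13(2+3C)$. These values fix the orders of
magnitude asymptotically but are much too large for numerical use.

To see what this says about $t_R$, notice that a diffusing ensemble obeys both
$$
  \sigma^2(s)\le Ds\qquad\mbox{and}\qquad
  {\Pr}_s\big(\Delta\ge\eta\sqrt{Ds}\big)\ge\tfrac12 \eqno (7)
$$
with some fixed $\eta>0$, until it fills the sphere. Let $t_R(k)$ be the time up
to which the quantum motion obeys (7) without interruption. If $t_R(k)\ge T$
then $k\in\Omega_T$, and (5) with $d=\eta\sqrt{DT}$ gives
$$
  \frac{|\{k\in I:\ t_R(k)\ge T\}|}{|I|}\,\le\,
  2C\eta^{-1/3}\left(\frac DT\right)^{1/6}. \eqno (8)
$$
This bound involves no assumption about the dynamics. When $jp^2\ll1$, it shows
that for most torsions the quantum diffusion ends long before the classical
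relaxation time $p^{-2}$.

Likewise, by (6), the torsions in $\Omega_T$ with $H(T)\ge\ln D+h$ make up at
most a fraction $C'{\rm e}^{-h/4}$ of $I$. Thus the diffusive entropy
$\frac12\ln(2\pi{\rm e}DT)$ cannot be followed far past $\ln D$, the saturation
value predicted in Ref.~[1]. For $T\ge t_*$ the set $\Omega_T$ no longer changes,
so (5) and (6) then hold on one set for all later times. They also hold for the
infinite--time average of $P_T$, because (5) is linear in $P_T$ and (6) will be
deduced from (5) alone. Hence, unless (4) is violated, the ergodic entropy
$\ln N$ can typically be approached only if $D\gtrsim j$, that is, if
$jp^2\gtrsim1$.

The derivation rests on an inequality for the general family
$U={\rm e}^{-i\lambda X}V$. Here $V$ is any unitary operator, $X$ is diagonal
with real entries $x_m$, and $\lambda$ runs over a closed interval $\Lambda$.
The basis may be infinite, provided that $[X,V]$ is bounded. Choose an integer
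$t\ge1$ and smooth the probabilities over a time $t$:
$$
  \bar P_T(a\to b)=\sum_{s=-\infty}^{\infty}w_s\,P_{T+s}(a\to b),\qquad
  w_s=\frac{{\rm e}^{-|s|/t}}{Z},\qquad Z=\coth\frac1{2t}\ge2t . \eqno (9)
$$
Let $\Omega\subset\Lambda$ be closed and nonempty, and let $\Lambda'$ be the
smallest interval containing it. For $\lambda\in\Lambda'$ denote by
$\lambda_-\le\lambda\le\lambda_+$ the nearest points of $\Omega$ on either side,
so that $\lambda_\pm=\lambda$ on $\Omega$. The spreading from the level $a$ is
measured by
$$
  y_a^\pm(\lambda)=\sum_{s\ge1}\frac{{\rm e}^{-s/t}}{2s}
     \sum_m|x_m-x_a|\,P_{\pm s}(a\to m),\qquad
  v_a=\frac1{|\Lambda|}\int_{\Lambda'}
     \big[y_a^+(\lambda_-)+y_a^-(\lambda_+)\big]\,d\lambda . \eqno (10)
$$
Since $\|(X-x_a)U^s|a\rangle\|\le|s|\,\|[X,V]\|$, the functions $y_a^\pm$ are
finite and continuous. {\it Let $\gamma_a>0$ be any numbers, and let $S$ be a
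finite set of pairs $(a,b)$ such that}
$$
  |x_a-x_b|\ge2(\gamma_a+\gamma_b),\qquad |x_a-x_b|\,|\Lambda|\ge4\pi .
  \eqno (11)
$$
{\it Then for every integer $T$}
$$
  \frac1{|\Lambda|}\int_\Omega\ \sum_{(a,b)\in S}\bar P_T(a\to b)\,d\lambda\,\le\,
  \frac{2|S|}{t}+4\sum_a\frac{v_a}{\gamma_a} \eqno (12)
$$
{\it where the last sum runs over the levels that occur in $S$.} In words, if the
spreading is slow for a time $t$, then a distant level can never receive much
more than the probability $1/t$, apart from a small total loss. We prove (12) in
four steps, writing $\oint$ for the mean over a period $2\pi$.

The first step uses the conservation of quasienergy to express transitions
through local spectra, in the spirit of Ref.~[13]. Put $r={\rm e}^{-1/2t}$ and
$$
  \Pi(E)=\sum_{s=-\infty}^{\infty}r^{|s|}{\rm e}^{isE}U^s,\qquad
  \rho_a(\lambda,E)=\langle a|\Pi(E)|a\rangle .
$$
The operator $\Pi$ is the Poisson kernel evaluated at $U$. It commutes with $U$
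and satisfies $(1-r)/(1+r)\le\Pi\le(1+r)/(1-r)\le2Z$. By Parseval's identity
$\bar P_T(a\to b)=\oint q_{ab}$, where
$q_{ab}(E)=|\langle b|\Pi(E)U^T|a\rangle|^2/Z$. The Schwarz inequality applied to
$\Pi^{1/2}U^T\Pi^{1/2}$, and the bound $\Pi^2\le2Z\,\Pi$, give
$$
  q_{ab}\le\frac{\rho_a\rho_b}{2t},\qquad
  \sum_bq_{ab}\le2\rho_a,\qquad \sum_aq_{ab}\le2\rho_b . \eqno (13)
$$
The time $T$ has now dropped out.

The second step shows that $\rho_a$ drifts with $\lambda$ at nearly the velocity
$x_a$. Fix $a$, let $W_\lambda={\rm e}^{i\lambda x_a}U$, and define
$$
  F(\lambda,E)=E+2\,{\rm Im}\sum_{s\ge1}\frac{r^s{\rm e}^{isE}}{s}\,
  \langle a|W_\lambda^s|a\rangle . \eqno (14)
$$
Then $\partial_EF=\rho_a(\lambda,E+\lambda x_a)>0$ and
$F(\lambda,E+2\pi)=F(\lambda,E)+2\pi$. Let $e_a(u,\lambda)$ be the solution $E$
of $F(\lambda,E)=u$, and put
$$
  E_a(u,\lambda)=\lambda x_a+e_a(u,\lambda).
$$
These curves play the part of local quasienergy levels. If $u$ is uniform over a
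period, then $E_a$ modulo $2\pi$ has the density $\rho_a$ with respect to
$dE/2\pi$. We claim that for $\lambda<\lambda'$
$$
  \oint_u|e_a(u,\lambda')-e_a(u,\lambda)|\,=\,
  \oint_E|F(\lambda',E)-F(\lambda,E)|\,\le\,
  (\lambda'-\lambda)\big[y_a^+(\lambda)+y_a^-(\lambda')\big]. \eqno (15)
$$
The equality holds because both sides measure the area per period between the
two graphs of $F$. For the inequality we use a weighted form of the resolvent
factorization familiar from the theory of operator Lipschitz functions [14]. Let
$\zeta=\varrho\,{\rm e}^{iE}$ and
$B={\rm e}^{-i(\lambda'-\lambda)(X-x_a)}-1$, so that
$W_{\lambda'}-W_\lambda=BW_\lambda$. The sum in (14) is the diagonal element of
$\int_0^r[(1-\zeta W_\lambda)^{-1}-1]\,d\varrho/\varrho$. The resolvent identity
therefore gives
$$
  F(\lambda',E)-F(\lambda,E)=2\,{\rm Im}\int_0^r
  \langle\phi|B|\psi\rangle\,\frac{d\varrho}{\varrho},\qquad
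  \phi=\sum_{s\ge1}\bar\zeta^{\,s}W_{\lambda'}^{-s}|a\rangle,\qquad
  \psi=\sum_{s\ge1}\zeta^sW_\lambda^s|a\rangle \eqno (16)
$$
where the term $s=0$ of $\phi$ has been dropped because $\langle a|B=0$. Now
$$
  2|\langle\phi|B|\psi\rangle|\le(\lambda'-\lambda)
  \sum_m|x_m-x_a|\,\big(|\phi_m|^2+|\psi_m|^2\big).
$$
By Parseval's identity $\oint|\psi_m|^2=\sum_{s\ge1}\varrho^{2s}P_s(a\to m)$,
taken at $\lambda$. The same holds for $\phi$ with $P_{-s}$, taken at
$\lambda'$. Since $\int_0^r\varrho^{2s-1}d\varrho={\rm e}^{-s/t}/2s$, this proves
(15). Equation (16) also shows that $F$ is Lipschitz in $\lambda$, uniformly in
$E$. So is $e_a$, uniformly in $u$, because $\partial_EF$ is bounded below.

The third step discards the parts of the curves that drift at a wrong velocity.
This is the device of Lipschitz truncation [15]. For $\lambda\in\Omega$, call the
point $(u,\lambda)$ regular if
$$
  |e_a(u,\lambda')-e_a(u,\lambda)|\le\gamma_a(\lambda'-\lambda)\quad
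  \mbox{for all }\lambda'\in\Omega,\ \lambda'>\lambda . \eqno (17)
$$
Let $\tilde e_a(u,\cdot)$ agree with $e_a(u,\cdot)$ on $\Omega$ and be linear
across each gap of $\Omega$ in $\Lambda'$. It is Lipschitz, and for almost every
$\lambda\in\Lambda'$
$$
  \oint_u|\partial_\lambda\tilde e_a|\,\le\,y_a^+(\lambda_-)+y_a^-(\lambda_+).
$$
In a gap this is (15) applied to the endpoints. On $\Omega$ the derivatives of
$\tilde e_a$ and $e_a$ agree almost everywhere, and the bound follows from (15)
and Fatou's lemma as $\lambda'\to\lambda$. We now use the one--sided maximal
inequality of Riesz [16]: if $f\ge0$, the set of $\lambda$ such that
$\int_\lambda^{\lambda'}f>\gamma(\lambda'-\lambda)$ for some $\lambda'>\lambda$
has measure at most $\gamma^{-1}\int f$. Take $f=|\partial_\lambda\tilde e_a|$ and
average over $u$. The irregular points then have measure at most
$|\Lambda|v_a/\gamma_a$. Write $\rho_a=\rho_a^{\rm reg}+\rho_a^{\rm irr}$, where
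$\rho_a^{\rm reg}$ equals $\rho_a$ at the quasienergies $E_a(u,\lambda)$ of
regular points and vanishes elsewhere. We have shown that
$$
  \frac1{|\Lambda|}\int_\Omega d\lambda\oint\rho_a^{\rm irr}\,\le\,
  \frac{v_a}{\gamma_a}. \eqno (18)
$$

The fourth step counts the crossings of the remaining curves. Take $(a,b)\in S$,
put $g=|x_a-x_b|$, and fix $u$ and $u'$. Let $R\subset\Omega$ be the set of
$\lambda$ at which $(u,\lambda)$ is regular for $a$ and $(u',\lambda)$ is regular
for $b$. By (11) and (17), the mismatch
$\omega(\lambda)=E_b(u',\lambda)-E_a(u,\lambda)$ satisfies
$$
  \tfrac12\,g\,|\lambda'-\lambda|\le|\omega(\lambda')-\omega(\lambda)|
  \le\tfrac32\,g\,|\lambda'-\lambda|\qquad(\lambda,\lambda'\in R).
$$
Thus $\omega$ maps $R$ into an interval of length $3g|\Lambda|/2$, and its inverse
has Lipschitz constant $2/g$. For any periodic $Q\ge0$ with $\oint Q=1$ it follows
that
$$
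  \int_RQ(\omega(\lambda))\,d\lambda\,\le\,
  \frac2g\Big(\frac{3g|\Lambda|}2+2\pi\Big)\,\le\,4|\Lambda| .
$$
Averaged over $u$ and $u'$, the left side becomes
$\int_\Omega d\lambda\oint_E\oint_{E'}
\rho_a^{\rm reg}(E)\rho_b^{\rm reg}(E')Q(E'-E)$. The densities are bounded, so we
may let $Q$ tend to a delta function and obtain
$$
  \frac1{|\Lambda|}\int_\Omega d\lambda\oint
  \rho_a^{\rm reg}\rho_b^{\rm reg}\,\le\,4 . \eqno (19)
$$
At each $(\lambda,E)$ apply the first bound in (13) to the pairs for which both
points are regular, and the other two bounds to the rest. This gives
$\sum_Sq_{ab}\le(2t)^{-1}\sum_S\rho_a^{\rm reg}\rho_b^{\rm reg}
+4\sum_a\rho_a^{\rm irr}$. Integration, with (18) and (19), completes the proof
of (12).

We return to the top, for which $\lambda=k/2j$ and $x_m=m^2$, and let $\Omega$
correspond to $\Omega_T$. By (3), $|\Lambda|\ge4\pi/D^2$. Take an integer
$d\ge D$, and let $S$ consist of all pairs with $d\le\Delta<2d$, so that
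$|S|\le4dN$. For these pairs $|x_a-x_b|=\Delta(|a|+|b|)$ and $|a|+|b|\ge d$.
Hence (11) holds with $\gamma_a=d(2|a|+d)/8$. For an arbitrary pair $(a,m)$ with
displacement $\Delta$ we have
$$
  |m^2-a^2|\,\le\,\Delta(2|a|+\Delta)\,\le\,
  8\gamma_a\Big(\frac\Delta d+\frac{\Delta^2}{d^2}\Big).
$$
Suppose that $t\le\min(T,t_*)$. The quantity $\sqrt N\sigma(s)$ is the
Hilbert--Schmidt norm of $[\,|J_z|,U^s]$, so it is subadditive in $s$ by the
Leibniz rule. Split $s$ into $\lceil s/t\rceil$ parts, each at most $t$. Then (4)
implies $\sigma^2(s)\le Ds(1+s/t)$ for all $s\ge1$ and all $k\in\Omega_T$.
Comparison with integrals gives
$$
  \sum_{s\ge1}\frac{{\rm e}^{-s/t}}s\,\sigma(s)\le(1+\sqrt\pi)\sqrt{Dt}
  \le3\sqrt{Dt},\qquad
  \sum_{s\ge1}\frac{{\rm e}^{-s/t}}s\,\sigma^2(s)\le2Dt . \eqno (20)
$$
With $\xi=\sqrt{Dt}/d$, we find $N^{-1}\sum_ay_a^\pm/\gamma_a\le12\xi+8\xi^2$ at
every point of $\Omega$. Only such points enter $v_a$, so nothing is needed about
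the other torsions. Dividing (12) by $N$, we get for every integer $T'$
$$
  \frac1{|I|}\int_{\Omega_T}\sum_sw_s\,{\Pr}_{T'+s}(d\le\Delta<2d)\,dk\,\le\,
  8\,\frac dt+160\,\frac{\sqrt{Dt}}d . \eqno (21)
$$
Here we used $96\xi+64\xi^2\le160\xi$ for $\xi\le1$; for $\xi>1$ the bound is
trivial. Both terms are small when $\sqrt{Dt}\ll d\ll t$. This range opens at
$t\sim D$, which is the counting argument of Ref.~[3] in exact form.

It remains to sum over the scales $d$ and to remove the smoothing in time. Only
$d\le j$ matters. Choose $t=\lceil(d^4/D)^{1/3}\rceil$, which is then at most
$t_*$. If $t\le T$, the right side of (21) is at most $235\,(D/d)^{1/3}$. Moreover
$\sum_{T'=0}^Tw_{s-T'}\ge\sum_{n=0}^Tw_n>1/4$ for $0\le s\le T$. So the mean over
$s=0,\dots,T$ of $|I|^{-1}\int_{\Omega_T}\Pr_s(d\le\Delta<2d)\,dk$ is at most
$940\,(D/d)^{1/3}$. If $t>T$, then $T<(d^4/D)^{1/3}$ and (4) covers all $s\le T$.
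The same bound then follows from Chebyshev's inequality, since
$DT/d^2\le(D/d)^{2/3}$. Adding the scales $d,2d,4d,\dots$, we obtain
$$
  \frac1{T+1}\sum_{s=0}^T\frac1{|I|}\int_{\Omega_T}{\Pr}_s(\Delta\ge d)\,dk
  \,\le\,4600\left(\frac Dd\right)^{1/3}. \eqno (22)
$$
This extends to all real $d>0$, because $\Delta$ is an integer and the bound is
trivial for $d<D$.

Now let $\chi=\min(1,\Delta/d)$, and let $\Theta_u$ be the projector on the
levels with $u\le|m|<u+d$. Then
$$
  \langle\chi\rangle_s=\frac1d\int_0^d{\Pr}_s(\Delta\ge\delta)\,d\delta
  =\frac1{2dN}\int_{-\infty}^{\infty}\big\|[\Theta_u,U^s]\big\|_{HS}^2\,du .
$$
By the first form, (22) holds for $\langle\chi\rangle_s$ with an extra factor
$3/2$. By the second form, $\langle\chi\rangle_s^{1/2}$ is subadditive, so that
$\Pr_T(\Delta\ge d)\le\langle\chi\rangle_T
\le2\langle\chi\rangle_s+2\langle\chi\rangle_{T-s}$. Averaging over $s$ proves
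(5), since $6\cdot4600<3\cdot10^4$.

For the entropy, put $L=\max(1,\langle\Delta^{1/4}\rangle_T^4)$ at each $k$. For
fixed $a$, each value of $\Delta$ belongs to at most four levels $b$. Hence the
weights $(1+\Delta/L)^{-2}/8L$ sum over $b$ to at most one. The Gibbs inequality
and $\ln(1+x)\le4x^{1/4}$ give $H(T)\le\ln(8L)+8$, and therefore
${\rm e}^{H(T)/4}\le13(1+\langle\Delta^{1/4}\rangle_T)$. Integrating the tail (5)
gives $|I|^{-1}\int_{\Omega_T}\langle\Delta^{1/4}\rangle_T\,dk\le(1+3C)D^{1/4}$,
which proves (6).

For the kicked rotator no parameter of the model has to be varied. At
quasimomentum $\beta$ its evolution operator is
$$
  U={\rm e}^{-i\hbar(n+\beta)^2/2}\,{\rm e}^{-i\kappa\cos\varphi},\qquad
  n=-i\partial_\varphi,\qquad\kappa=K/\hbar . \eqno (23)
$$
Up to a common phase this is ${\rm e}^{-i\lambda n}V$ with $\lambda=\hbar\beta$,
and $\|[n,V]\|\le|\kappa|$. Shifting the initial level by $a$ is equivalent to
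shifting $\lambda$ by $\hbar a$. We now put $\Delta=|b-a|$, and replace the
average over $a$ in (2) by the average over $\lambda\in[0,2\pi]$ at $a=0$. This is
the same as averaging over a wide range of initial momenta $a+\beta$. If
$\hbar/2\pi$ is irrational, then by equidistribution it is also the average over
integer $a$ at any fixed $\beta$, including $\beta=0$. {\it For all $\hbar$ and
$\kappa$ and any $D\ge2$, if $\sigma^2(s)\le Ds$ for $1\le s\le T$, then}
$$
  {\Pr}_T(\Delta\ge d)\le C(D/d)^{1/3},\qquad H(T)\le\ln D+4\ln C' . \eqno (24)
$$
{\it Consequently, with $t_R$ defined by {\rm(7)},}
$$
  t_R\,\le\,(2C)^6\,\eta^{-2}\,D . \eqno (25)
$$
For $D\sim\kappa^2$ this is the law $t_R=O(\hbar^{-2})$, with no arithmetic
condition on $\hbar$.

Only two points of the proof change. First, the averaged $P_s(a\to b)$ depends
only on $b-a$. The root mean square over $\lambda$ of $\|[f(n),U^s]\|_{HS}$ is
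subadditive in $s$ for any finitely supported $f$. Taking $f=\max(M-|n|,0)$,
dividing by $\sqrt{2M}$ and letting $M\to\infty$ shows that $\sigma(s)$ is
subadditive. Taking for $f$ the indicator of $d$ consecutive levels does the same
for $\langle\chi\rangle_s^{1/2}$. Second, we apply (12) with
$\Omega=\Lambda=[0,2\pi]$, $x_n=n$ and $\gamma_a=d/4$, to the pairs with
$|a|\le M$ and $d\le\Delta<2d$. By (20), $v_a\le3\sqrt{Dt}$. Dividing by $2M+1$ and
letting $M\to\infty$ gives (21) with the smaller right side
$4d/t+48\sqrt{Dt}/d$. The rest is as before, with no cutoff $t_*$ and with $L$
computed from the averaged distribution.

The same calculation covers anomalous diffusion of the rotator. Suppose that
$\sigma(s)\le l\,(s/l)^\alpha$ for $s\le T$, where $0<\alpha<1$ and $l\ge2$. Then
subadditivity gives $v_a\le C_\alpha l\,(t/l)^\alpha$ for $t\le T$. The choice
$t=\lceil l\,(d/l)^{2/(1+\alpha)}\rceil$ replaces the tail in (24) by
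$C'_\alpha(l/d)^{(1-\alpha)/(1+\alpha)}$, with constants that depend only on
$\alpha$. So the bulk of the distribution can follow such a law for only $O(l)$
kicks.

Two examples show the limits of these statements. At the resonance $\hbar=4\pi$
one has $\sigma^2(s)=\kappa^2s/2$ exactly, for all $s$, owing to the rare values
of $\lambda$ near zero [17]. Hence the second condition in (7) cannot be omitted,
and the tail in (24) cannot be made exponential.

The second example concerns the order in $D$. The proof of (5) remains valid if
the rotation in (1) is replaced by any unitary matrix $V$, and in this class the
scale $D$ is attained. Let $M\ge2$ be a power of two and $j+\frac12$ a multiple
of $M^2$. Divide the levels into blocks of $M^2$ consecutive ones. Label each block
by the cells $(x,y)$ of an $M\times M$ square, so that $m={\rm const}+Mx+y$, and
let $V$ advance each cell along the closed Hilbert (Moore) curve. This curve fills
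dyadic squares one after another, and successive squares are adjacent. Thus $s$
steps change $x$ by less than $4\sqrt s$. It follows that $\Delta\le5M\sqrt s$,
and (4) holds for all $k$ with $D=25M^2$. Over one period the final level is
uniform in its block, so at some $T\le M^2$ we have $\Delta\ge M^2/4$ with
probability above $1/2$. Necessarily $T\ge M^2/400$. Both conditions (7) are then
met with $\eta=1/20$ at a time $T\ge10^{-4}D$.

Thus the time $t_R\sim D$ of Ref.~[1] is a true upper limit on quantum diffusion
in the deterministic models. Within a time of this order the motion typically
either becomes faster than diffusive or falls behind the diffusive law. In the
top, if it does not become faster by the time $t_*$, the steady state is confined
to about $D$ levels.

\end{document}
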